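\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Forcing representations and faithful unit distance graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a faithful unit distance graph in $\R^d$ if its vertices can be
placed at distinct points so that the edges are exactly the pairs at distance
one. It is shown that every graph with fewer than $\binom{d+2}{2}$ edges has
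this property, the only exception being $K_{3,3}$ (possibly with isolated
vertices) in $\R^3$. This answers a question of Alon and Kupavskii. The proof
constructs an orthogonal representation along a vertex order and uses an
elimination argument in the reverse order to show that it can be deformed. The
same construction proves the delta conjecture for minimum rank over every
infinite field.
\end{abstract}

\section{Introduction}\label{sintro}

The \emph{dimension problem} for a graph, which goes back to Erd\H{o}s, Harary
and Tutte \cite{EHT}, asks in which Euclidean spaces the graph can be drawn
with all edges of length one. It has two versions. A graph is a \emph{unit
distance graph} in $\R^d$ if its vertices can be mapped to distinct points of
$\R^d$ so that adjacent vertices are at distance one. It is a \emph{faithful
unit distance graph} in $\R^d$ if this can be done with no nonadjacent pair at
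distance one. The two versions behave very differently. Every bipartite graph
is a unit distance graph in $\R^4$, whereas no fixed dimension accommodates
all bipartite graphs faithfully (see \cite{AK}). In particular, faithfulness
can be lost when edges are deleted.

The complete graph $K_{d+2}$ is not a unit distance graph in $\R^d$. Erd\H{o}s
and Simonovits \cite{ES} asked whether any graph with fewer edges can fail to
be one when $d\ge4$. For $d=3$ the graph $K_{3,3}$ does, and House
\cite{House} showed that it is the smallest such graph. The question was
settled by Frankl, Kupavskii and Swanepoel.

\begin{thm}\label{FKSthm}{\rm\cite{FKS}}
For $d\ge4$, every graph with fewer than $\binom{d+2}{2}$ edges is a unit
distance graph in $\R^d$.
\end{thm}

Alon and Kupavskii posed the faithful version. Let $g(d)$ be the least number
of edges in a graph that is not a faithful unit distance graph in $\R^d$.

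\begin{quest}\label{AKq}{\rm\cite[Problem 1]{AK}}
What is $g(d)$? In particular, is $g(d)=\binom{d+2}{2}$ for all $d\ge4$?
\end{quest}

They proved the required bound for bipartite graphs.

\begin{thm}\label{AKthm}{\rm\cite{AK}}
For $d\ge4$, every bipartite graph with fewer than $\binom{d+2}{2}$ edges is a
faithful unit distance graph in $\R^d$.
\end{thm}

Two unit vectors are at distance $\sqrt2$ exactly when they are orthogonal.
This links Question \ref{AKq} to the minimum rank of positive semidefinite
matrices with a prescribed zero pattern. Barioli et al.\ \cite{ZF} studied
that problem by positive semidefinite zero forcing. They showed that the
entries of a null vector can be forced to vanish one after another, and that
the list of forces, read backwards, is an ordered set of vertices, which
certifies a lower bound on the rank \cite[Theorems 3.5 and 3.6]{ZF}. Lemma
\ref{force} has a similar correspondence between an order and a reversed
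forcing process. Our null vectors are linear dependencies among
the gradients of the distance equations. Forcing them to vanish provides the
deformations that remove unwanted distances.

The closest result on orthogonal representations is the recent Delta Theorem
of Hall, which settled a conjecture of Maehara. We state it in complementary
form, writing $\Delta(G)$ for the maximum degree of $G$.

\begin{thm}\label{Hallthm}{\rm\cite{Hall}}
The vertices of any graph $G$ can be assigned nonzero vectors in
$\R^{\Delta(G)+1}$ so that distinct vertices receive orthogonal vectors if and
only if they are adjacent.
\end{thm}

Orthogonality alone cannot answer Question \ref{AKq}, because $K_{d+1}$ has
fewer than $\binom{d+2}{2}$ edges and $\R^d$ does not contain $d+1$
orthonormal vectors. We therefore allow some vectors to be zero and later move
the corresponding vertices off the sphere.

None of the three theorems above is used in our proofs, but several ideas come
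from earlier work. Choosing orthogonal vectors one vertex at a time is due to
Lov\'asz, Saks and Schrijver \cite{LSS}. Hall \cite{Hall} combined this with a
greedy order and a leading term argument. Deleting a vertex of large degree at
the cost of one dimension, and placing vertices of degree $d$ off the sphere,
both appear in \cite{FKS}.

All graphs are finite and simple. The degree of a vertex $w$ in $G=(V,E)$ is
$\deg_G w$, its set of neighbors is $N(w)$, and $G[U]$ is the subgraph induced
by $U\subseteq V$. An \emph{ordered graph} is a graph with a linear order on
its vertices. In an ordered graph, $N^-(w)$ is the set of neighbors of $w$
that are earlier than $w$. The standard basis vectors are $e_1,e_2,\dots$. We
write $W_k=\spn\{e_1,\dots,e_k\}$, with $W_0=\{0\}$, and $\pi_k$ for the
coordinate projection onto $W_k$.

Section \ref{sforce} introduces forcing representations and constructs one in
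$\R^d$ for every graph with fewer than $\binom{d+2}{2}$ edges. Section
\ref{sorder} shows that, apart from one family of graphs, the order can be
chosen so that at most two vectors have to be zero. Section \ref{sdist}
converts such a representation into a faithful drawing and answers Question
\ref{AKq} in every dimension (Theorem \ref{main}). Section \ref{sfield}
applies the construction to minimum rank over infinite fields.

\section{Forcing representations}\label{sforce}

In this section we define the representations used throughout the paper, prove
their forcing property, and construct them.

\begin{defn}
A \emph{forcing representation} of an ordered graph $G=(V,E)$ in $\R^d$ is a
family of vectors $x_w\in\R^d$, $w\in V$, such that
\begin{itemize}
\item $x_u\cdot x_w=0$ whenever $uw\in E$, and
\item for each $w\in V$, the vectors $x_a$, $a\in N^-(w)$, are linearly
independent.
\end{itemize}
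Zero vectors, repeated vectors and further orthogonal pairs are permitted.
\end{defn}

The second condition is the independence condition in Hall's notion of an
upper-zero generic matrix. The next lemma is essentially his proof that such
matrices have the Strong Arnold Property \cite{Hall}.

\begin{lem}\label{force}
Let $x$ be a forcing representation of $G$ by nonzero vectors. Let
$\Omega=[\omega_{uw}]$ be a real symmetric matrix indexed by $V$, with
$\omega_{uw}=0$ for distinct nonadjacent $u,w$. If $\sum_u\omega_{wu}x_u=0$
for every $w$, then $\Omega=0$.
\end{lem}

\begin{proof}
The inner product of the equation for $w$ with $x_w$ gives $\omega_{ww}=0$.
Now treat the vertices in reverse order. Suppose the rows of all vertices
later than $w$ are zero. By symmetry, the equation for $w$ reduces to
$\sum_{a\in N^-(w)}\omega_{wa}x_a=0$, and this forces row $w$ to be zero.
\end{proof}

\begin{defn}
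An order $v_1,\dots,v_n$ of the vertices of $G$ is a \emph{maximum degree
order} if each $v_i$ has maximum degree in $G[\{v_i,\dots,v_n\}]$.
\end{defn}

\begin{thm}\label{degree}
A graph $G$ with a maximum degree order has a forcing representation in
$\R^{\Delta(G)}$.
\end{thm}

\begin{proof}
Put $k(w)=\deg_G w$. We prove by induction on $|V|$ that there are vectors
$x_w$ such that
\begin{enumerate}
\item[(i)] $x_w\in W_{k(w)}$ for each $w$;
\item[(ii)] $x_u\cdot x_w=0$ whenever $uw\in E$;
\item[(iii)] for each $w$, the vectors $\pi_{k(w)}x_a$, $a\in N^-(w)$, are
linearly independent.
\end{enumerate}
If $G$ has no edges, take every $x_w=0$. Otherwise let $v$ be the first
vertex and let $K=k(v)$, so that $k(w)\le K$ for all $w$. Let $y$ be a family
satisfying (i)--(iii) for $G-v$. For an indeterminate $\eps$, define
\[
h_k=e_k+\eps e_{k-1}+\dots+\eps^{k-1}e_1,\qquad x_v=h_K .
\]
Then
\begin{equation}\label{proj}
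\pi_k x_v=\eps^{K-k}h_k\qquad(1\le k\le K).
\end{equation}

We define the remaining vectors in order. The entries of $x_w$ will be
rational functions of $\eps$ with no pole at $0$, and $x_w$ will equal $y_w$
at $\eps=0$. Given $w\neq v$, write $k=k(w)$ and consider the following linear
system for $x_w\in W_k$:
\begin{equation}\label{system}
\begin{aligned}
(\pi_kx_a)\cdot x_w&=0 &&\text{for } a\in N^-(w)\setminus\{v\},\\
h_k\cdot x_w&=0 &&\text{if } vw\in E.
\end{aligned}
\end{equation}
At $\eps=0$ its coefficient vectors are independent and $y_w$ is a solution.
If $vw\notin E$, this is the induction hypothesis. If $vw\in E$, then $w$ has
degree $k-1$ in $G-v$. Hence $y_w\in W_{k-1}$, the vectors $\pi_{k-1}y_a$ are
already independent, and the additional coefficient vector is $e_k$.

Choose a maximal minor of the system that is nonzero at $\eps=0$. Set the
coordinates of $x_w$ outside its columns equal to those of $y_w$, and solve
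for the others by Cramer's rule. (If the system is empty, put $x_w=y_w$.) The
resulting vector has the required form.

For all but finitely many nonzero real $\eps$, all these vectors are defined
and all the chosen minors are nonzero. Fix such a value. Then (i) holds by
construction, and (ii) and (iii) follow from \eqref{proj} and \eqref{system}.
\end{proof}

\begin{cor}\label{edges}
If $G$ has fewer than $\binom{d+2}{2}$ edges, then $G$, with any maximum
degree order, has a forcing representation in $\R^d$.
\end{cor}

\begin{proof}
Let the order be $v_1,\dots,v_n$. Let $f_i$ be the number of later neighbors
of $v_i$, with $f_i=0$ for $i>n$. Since
\[
\sum_i f_i=|E|<\sum_{j=0}^d(d-j+1),
\]
there is a least $j\in\{0,\dots,d\}$ with $f_{j+1}\le d-j$, and $j\le n$. The
graph $G[\{v_{j+1},\dots,v_n\}]$, if it has any vertices, has maximum degree
$f_{j+1}$. By Theorem \ref{degree} it has a forcing representation in
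$W_{d-j}$. Extend this by putting $x_{v_i}=e_{d+1-i}$ for $i\le j$. The new
vectors are orthonormal and orthogonal to $W_{d-j}$, so the result is a
forcing representation of $G$.
\end{proof}

For a fixed $d$, call a vertex \emph{saturated} if it has exactly $d$ earlier
neighbors. In a forcing representation in $\R^d$, the vector of a saturated
vertex is orthogonal to a basis. It is therefore zero and belongs to no
independent family. This gives the following.

\begin{obs}\label{sat}
If an ordered graph has a forcing representation in $\R^d$, then every vertex
has at most $d$ earlier neighbors, and a saturated vertex has no later
neighbor.
\end{obs}

\section{Orders with few saturated vertices}\label{sorder}

At most two points of $\R^d$ lie at a given distance from each of $d$ affinely
independent points. Three saturated vertices with the same neighbors would
thus be an obstacle. In this section we avoid it by breaking ties carefully.
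Fix $d\ge2$, and call a vertex \emph{full} if its degree in $G$ is exactly
$d$.

\begin{defn}
A \emph{block order} of $G$ is constructed in rounds. In each round, let $R$
be the subgraph induced by the vertices not yet listed.
\begin{itemize}
\item If some full vertex has degree $\Delta(R)$ in $R$, list a largest set of
pairwise nonadjacent full vertices that have degree $\Delta(R)$ in $R$.
\item Otherwise, list one vertex that has degree $\Delta(R)$ in $R$.
\end{itemize}
The vertices listed in one round form a \emph{block}.
\end{defn}

A block contains no edge, so each of its vertices has exactly $\Delta(R)$
later neighbors. In particular, a block order is a maximum degree order.

\begin{prop}\label{two}
Let $G$ have fewer than $\binom{d+2}{2}$ edges, and give $G$ a block order.
Then either at most two vertices are saturated, or $d=3m$ for an integer $m$
and $G$ is, apart from isolated vertices, the complete multipartite graph with
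$m+1$ parts of size three.
\end{prop}

\begin{proof}
Put $\varphi(k)=\binom{k+2}{2}-1=k(k+3)/2$, so that $|E|\le\varphi(d)$.
Suppose $S$ is a set of three saturated vertices. By Corollary \ref{edges} and
Observation \ref{sat}, they have no later neighbors. Hence they are full and
pairwise nonadjacent, and none of them is listed while $R$ still has an edge.

Let $B_1,B_2,\dots$ be the blocks, let $b_i=|B_i|$, and let $u_i$ be the value
of $\Delta(R)$ in round $i$. Then $|E|=\sum_i b_iu_i$. Let $m\ge0$ be the
largest integer such that every vertex of $B_1\cup\dots\cup B_m$ is adjacent
to all of $S$. For $i\le m+1$, at the start of round $i$ each vertex of $S$
has degree
\[
k_i=d-(b_1+\dots+b_{i-1})
\]
in $R$. If $u_i=k_i$, then $S$ is one of the sets considered in the first
rule. Consequently, for $i\le m+1$,
\begin{equation}\label{tie}
u_i\ge k_i+1,\qquad\text{or}\qquad
u_i=k_i,\ \ b_i\ge3\ \text{ and all vertices of $B_i$ are full}.
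\end{equation}
It follows that
\begin{equation}\label{gain}
b_iu_i-\bigl(\varphi(k_i)-\varphi(k_i-b_i)\bigr)
=b_i\Bigl(u_i-k_i+\frac{b_i-3}{2}\Bigr)\ge0,
\end{equation}
with equality only if $(b_i,u_i)$ is $(3,k_i)$ or $(1,k_i+1)$. Summing over
$i\le m$ gives
\begin{equation}\label{sum}
\sum_{i\le m}b_iu_i\ge\varphi(d)-\varphi(k_{m+1}).
\end{equation}

We claim that $k_{m+1}=0$. Write $k,b,u$ for $k_{m+1},b_{m+1},u_{m+1}$, and
suppose $k\ge1$. By \eqref{sum}, we obtain a contradiction if we show that
$\sum_{i>m}b_iu_i>\varphi(k)$.

First let $b>k$. If $u\ge k+1$, then $bu\ge(k+1)^2>\varphi(k)$. If $u=k$, then
$b\ge\max\{3,k+1\}>(k+3)/2$, and again $bu>\varphi(k)$.

Now let $b\le k$. By the choice of $m$, some $t\in S$ has at most $b-1$
neighbors in $B_{m+1}$. So $t$ has $k'\ge k-b+1$ unlisted neighbors after that
round. When one of these is listed, its degree in the remaining graph is at
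least that of $t$. These neighbors therefore have at least $k',k'-1,\dots,1$
later neighbors, respectively. Together with \eqref{gain}, this gives
\[
\sum_{i>m}b_iu_i\ge\varphi(k)-\varphi(k-b)+\binom{k-b+2}{2}=\varphi(k)+1 .
\]
This proves the claim.

By \eqref{sum} we now have $|E|=\varphi(d)$, no edges remain after round $m$,
and equality holds in \eqref{gain} for every $i\le m$. We show by downward
induction on $i\le m$ that $B_i$ consists of three full vertices, each
adjacent to all of $B_1\cup\dots\cup B_{i-1}$. Suppose this holds for
$B_{i+1},\dots,B_m$. Then each vertex of $B_i$ is adjacent to all of
$B_{i+1}\cup\dots\cup B_m\cup S$, so $u_i\ge k_i-b_i+3$. This excludes
$(b_i,u_i)=(1,k_i+1)$. Hence $b_i=3$ and $u_i=k_i$, and the vertices of $B_i$
are full by \eqref{tie}. Each has $d-k_i$ earlier neighbors. These lie in
$B_1\cup\dots\cup B_{i-1}$, which has exactly $d-k_i$ vertices. This completes
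the induction.

Thus $d=3m$, and $B_1,\dots,B_m,S$ are the parts of a complete multipartite
graph. That graph has $9\binom{m+1}{2}=\varphi(d)$ edges, so all other
vertices of $G$ are isolated.
\end{proof}

\begin{ex}
Let $G$ be $K_{d+2}$ with one edge $tt'$ deleted. A block order lists the
other $d$ vertices first, and then both $t$ and $t'$ are saturated. So the
number two in Proposition \ref{two} cannot be reduced. The construction in the
next section draws this graph as two regular simplices with a common facet.
\end{ex}

\section{Faithful unit distance graphs}\label{sdist}

In this section we deform a forcing representation into a faithful drawing and
answer Question \ref{AKq}. We rescale so that edges are to have length
$\sqrt2$. For points $q,a_1,\dots,a_k\in\R^d$, define
\[
\widehat q=(q,|q|^2,1)\in\R^{d+2},\qquad
\Sigma(a_1,\dots,a_k)=\{y\in\R^d:|y-a_i|^2=2\text{ for all }i\}.
\]
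We call $\widehat q$ the \emph{lift} of $q$. For $k=0$, the set $\Sigma$ is
all of $\R^d$. The following standard fact is used in geometric form in
\cite{AK}.

\begin{lem}\label{sphere}
Let $d\ge2$ and $0\le k\le d-1$. Let $q\in\Sigma=\Sigma(a_1,\dots,a_k)$, and
suppose the vectors $q-a_i$ are linearly independent. Let $b$ be a point with
$\widehat b\notin\spn\{\widehat a_1,\dots,\widehat a_k\}$. Then every
neighborhood of $q$ in $\Sigma$ contains a point $y$ with $|y-b|^2\ne2$. If
$k=d-1$, then at most two points $y\in\Sigma$ satisfy $|y-b|^2=2$.
\end{lem}

\begin{proof}
This is clear for $k=0$, so let $k\ge1$. The affine functions
$\ell_i(y)=|y-a_i|^2-|y-a_1|^2$, $2\le i\le k$, have independent gradients.
Their common zero set is an affine subspace $L$ of dimension $d-k+1$, and
$\Sigma$ is the intersection of $L$ with a sphere. Near $q$, the set $\Sigma$
is a manifold of dimension $d-k\ge1$, so it is a sphere of positive radius in
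$L$. Hence every neighborhood of $q$ in $\Sigma$ affinely spans $L$. If
$k=d-1$, then $\Sigma$ is a circle, and any three of its points affinely span
$L$.

If either conclusion fails, then the affine function $|y-b|^2-|y-a_1|^2$
vanishes on $L$, so it is a linear combination of the $\ell_i$. Thus there are
constants $c_i$ with $|y-b|^2=\sum_{i=1}^kc_i|y-a_i|^2$ for all $y\in\R^d$.
Comparing coefficients gives $\widehat b=\sum_ic_i\widehat a_i$, a
contradiction.
\end{proof}

\begin{thm}\label{deform}
Let $d\ge2$. If an ordered graph $G$ has a forcing representation in $\R^d$
and at most two saturated vertices, then $G$ is a faithful unit distance graph
in $\R^d$.
\end{thm}

\begin{proof}
Let $T$ be the set of saturated vertices and let $U=V\setminus T$. By
Observation \ref{sat}, each $t\in T$ has $N(t)=N^-(t)\subseteq U$, and the
vectors representing $N(t)$ form a basis. Each $w\in U$ has at most $d-1$
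earlier neighbors, all of them in $U$. If the vector of some $w\in U$ is zero,
then $w$ has no later neighbor. We may then replace its vector by any nonzero
vector orthogonal to those of $N^-(w)$. After normalizing, we have a forcing
representation $x=(x_w)_{w\in U}$ of $G[U]$ by unit vectors, in which each
$N(t)$ is still represented by a basis.

For a configuration $p\in(\R^d)^U$ and a set $P\subseteq U$, write
$\Sigma_p(P)$ for $\Sigma(p_a:a\in P)$.

\medskip\noindent\emph{Step 1: The manifold of drawings of $G[U]$.}
Consider the functions $p_u\cdot p_w$, for the edges $uw$ of $G[U]$, and
$|p_w|^2$, for $w\in U$. A linear dependence among their gradients at $x$
gives a matrix $\Omega$ as in Lemma \ref{force}. So these gradients are
independent. They remain independent when each $p_u\cdot p_w$ is replaced by
$|p_u-p_w|^2$. By the implicit function theorem, the set
\[
\{p\in(\R^d)^U:|p_u-p_w|^2=2\text{ for every edge $uw$ of }G[U]\}
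\]
is a real analytic manifold near its point $x$, and the map
$p\mapsto(|p_w|^2)_{w\in U}$ on this manifold is a submersion at $x$. Let $M$
be a connected open neighborhood of $x$ in the manifold, to be taken
sufficiently small.

Each $x_w$ is nonzero and orthogonal to the independent vectors $x_a$,
$a\in N^-(w)$. So the following holds at $x$, and we may assume it holds for
all $p\in M$.
\begin{enumerate}
\item[(a)] For each $w\in U$, the vectors $p_w-p_a$, $a\in N^-(w)$, are
independent.
\end{enumerate}

\noindent\emph{Step 2: Placing the saturated vertices.}
Let $t\in T$. The unit vectors $x_a$, $a\in N(t)$, affinely span a hyperplane
that misses the origin. Their circumradius $\rho_t$ in that hyperplane is
therefore less than $1$. Hence $\Sigma_x(N(t))$ consists of two points
$t^+,t^-$, which are mirror images in the hyperplane, and
\[
|t^+-t^-|=2\sqrt{2-\rho_t^2}>2 .
\]

If $T=\{t,t'\}$ has two elements, we claim that one of the four distances
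$|t^\pm-t'^{\pm}|$ is neither $0$ nor $\sqrt2$. If one of them is $0$,
changing one sign gives a distance greater than $2$. If all four are $\sqrt2$,
then $t'^+$ and $t'^-$ lie on the sphere $\Sigma(t^+,t^-)$, which has radius
$\rho_t<1$. This contradicts $|t'^+-t'^-|>2$, and the claim follows. Fix signs
giving such a distance. If $|T|=1$, fix either sign.

For $M$ small, the chosen point for each $t\in T$ extends to an analytic
function $p_t\in\Sigma_p(N(t))$ of $p\in M$. At $p=x$ we have $|p_t|\ne1$,
since otherwise $p_t$ would be a unit vector orthogonal to a basis. Thus the
last two coordinates of $\widehat p_t$ differ, whereas those of every
$\widehat x_w$ agree. The following open conditions therefore hold at $x$, and
we shrink $M$ so that they hold throughout $M$.
\begin{enumerate}
\item[(b)] For $t\in T$, the vectors $p_t-p_a$, $a\in N(t)$, are independent.
\item[(c)] For $t\in T$ and $w\in U$, we have $p_t\ne p_w$, and
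$\widehat p_t$ together with the $\widehat p_a$, $a\in N^-(w)$, is an
independent family.
\item[(d)] For distinct $t,t'\in T$, we have
$|p_t-p_{t'}|\notin\{0,\sqrt2\}$.
\end{enumerate}
Every $p\in M$ now places all of $V$, with every edge of length $\sqrt2$.

\medskip\noindent\emph{Step 3: Two ways to vary a drawing.}
The first is the following.
\begin{enumerate}
\item[(e)] Let $P\subseteq U$ be such that the $x_a$, $a\in P$, are
independent, and let $u\in U\setminus P$. Then some $p\in M$ satisfies
$\widehat p_u\notin\spn\{\widehat p_a:a\in P\}$.
\end{enumerate}
Indeed, the submersion in Step 1 provides $p\in M$ with $|p_a|=1$ for all
$a\in P$ and $|p_u|\ne1$. Comparing the last two coordinates of the lifts
proves (e).

The second is to move one vertex while fixing all earlier ones.
\begin{enumerate}
\item[(f)] Let $p\in M$ and $w\in U$. For $q\in\Sigma_p(N^-(w))$ near $p_w$,
there is a configuration $p(q)\in M$, continuous in $q$, such that $p(p_w)=p$,
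$p(q)_w=q$, and $p(q)_a=p_a$ for every $a\in U$ earlier than $w$.
\end{enumerate}
To see this, put $w$ at $q$ and reposition the later vertices of $U$ in order.
For each one, (a) and the implicit function theorem give a continuous solution
of the distance equations to its earlier neighbors.

\medskip\noindent\emph{Step 4: No unwanted equality holds identically.}
For distinct $u,w\in U$, statement (e) with $P=\{w\}$ shows that $|p_u-p_w|^2$
is not identically $0$ on $M$.

Let $u,w\in U$ be nonadjacent, with $u$ earlier than $w$. Choose $p$ by (e)
with $P=N^-(w)$, and move $w$ as in (f). The point $p_u$ stays fixed. By (a)
and Lemma \ref{sphere}, the function $|p_u-p_w|^2$ is not identically $2$.

Finally, let $t\in T$ and $u\in U\setminus N(t)$, and suppose that
$|p_t-p_u|^2=2$ throughout $M$. Let $w$ be the last vertex of $N(t)\cup\{u\}$.
We show that for some $p\in M$,
\begin{equation}\label{stuck}
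|q-p_t|^2=2\quad\text{for all } q\in\Sigma_p(N^-(w)) \text{ near } p_w .
\end{equation}
If $w=u$, take any $p$. Moving $w$ as in (f) fixes the points of $N(t)$, and
hence fixes $p_t$. This gives \eqref{stuck}.

If $w\in N(t)$, put $P=N(t)\setminus\{w\}$ and choose $p$ by (e) for $P$ and
$u$. Moving $w$ as in (f) fixes $p_u$ and the points of $P$. So $p(q)_t$ lies
on $\Sigma_p(P)$ at distance $\sqrt2$ from $p_u$. Since $|P|=d-1$, (b) and
Lemma \ref{sphere} leave at most two possibilities for this point. By
continuity, $p(q)_t=p_t$ for $q$ near $p_w$. As $tw$ is an edge, we again
obtain \eqref{stuck}.

By (a), (c) and Lemma \ref{sphere}, however, \eqref{stuck} is impossible. So
$|p_t-p_u|^2$ is not identically $2$.

\medskip
Step 4 lists finitely many analytic equations, none of which holds identically
on the connected manifold $M$. Their solution sets are closed and nowhere
dense, so some $p\in M$ satisfies none of them. Together with (c) and (d),
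this shows that the points $p_w$, $w\in V$, are distinct and that the pairs at
distance $\sqrt2$ are exactly the edges of $G$.
\end{proof}

We can now prove the main result, which contains both Theorem \ref{FKSthm} and
Theorem \ref{AKthm}.

\begin{thm}\label{main}
Let $d\ge1$, and let $G$ be a graph with fewer than $\binom{d+2}{2}$ edges.
Then $G$ is a faithful unit distance graph in $\R^d$, unless $d=3$ and $G$ is
$K_{3,3}$ together with any number of isolated vertices. Consequently,
\[
g(3)=9\qquad\text{and}\qquad g(d)=\binom{d+2}{2}\quad\text{for all } d\ne3 .
\]
\end{thm}

\begin{proof}
If $d=1$, then $G$ has at most two edges. It is a disjoint union of paths, and
the first statement is clear. Let $d\ge2$ and give $G$ a block order. By
Corollary \ref{edges}, $G$ has a forcing representation in $\R^d$. If at most
two vertices are saturated, Theorem \ref{deform} applies.

Otherwise, Proposition \ref{two} shows that $d=3m$ and that $G$ is, apart from
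isolated vertices, complete multipartite with $m+1$ parts of size three. The
case $m=1$ is the stated exception. If $m\ge2$, then $2(m+1)\le d$, and we use
the classical construction of Lenz. Take $m+1$ mutually orthogonal planes
through the origin, and place one part as an equilateral triangle on the unit
circle of each plane. Distances between parts are $\sqrt2$, and distances
within a part are $\sqrt3$. Place the isolated vertices far from these points
and from each other.

For the values of $g$, recall that $\R^d$ contains no $d+2$ equidistant
points, so $g(d)\le\binom{d+2}{2}$. In $\R^3$, three distinct unit spheres
have at most two common points. So $K_{3,3}$ is not a unit distance graph
there, and $g(3)\le9$. The first statement gives the reverse inequalities.
\end{proof}

The same tools give a bound in terms of degree. Maehara and R\"odl \cite{MR}
proved that dimension $2\Delta(G)$ suffices for a faithful drawing. Theorem
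\ref{Hallthm} lowers this to $\Delta(G)+1$ if different vertices may occupy
the same point. The next corollary removes that proviso.

\begin{cor}
Every graph $G$ is a faithful unit distance graph in $\R^{\Delta(G)+1}$.
\end{cor}

\begin{proof}
We may assume that $d=\Delta(G)+1\ge2$. Theorem \ref{degree} gives a forcing
representation in $\R^{d-1}\subset\R^d$, and no vertex has $d$ neighbors.
Apply Theorem \ref{deform}.
\end{proof}

This is best possible for every maximum degree $k\ge3$. Indeed, $K_{k,k}$ with
a matching of size $k-3$ deleted is not a faithful unit distance graph in
$\R^k$. For $k\ge4$ this is proved in \cite[Theorem 1.1]{AK}, and for $k=3$
the graph is $K_{3,3}$.

\section{Minimum rank over infinite fields}\label{sfield}

We close by returning to matrices. For a field $F$, let $\mr^F(G)$ be the
least rank of a symmetric matrix over $F$ whose nonzero off-diagonal entries
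occur exactly at the edges of $G$. Let $\delta(G)$ be the minimum degree of
$G$. The \emph{delta conjecture}, which arose at a 2006 workshop of the
American Institute of Mathematics, asserts that $\mr^F(G)\le|V|-\delta(G)$ for
every infinite field $F$ (see \cite{BFHRS,Hall}). The bipartite case was
proved in \cite{BFHRS}, and the analogous inequality for positive semidefinite
zero forcing is \cite[Corollary 3.7]{ZF}. The real case is due to Hall
(Theorem \ref{Hallthm}). With one more coordinate, the induction of Theorem
\ref{degree} gives a short proof for all infinite fields.

\begin{thm}
Let $F$ be an infinite field. For every graph $G=(V,E)$ there are vectors
$x_w\in F^{\Delta(G)+1}$ such that, for distinct $u,w\in V$, we have
$x_u^Tx_w=0$ if and only if $uw\in E$. Consequently,
$\mr^F(G)\le|V|-\delta(G)$ for every graph $G$.
\end{thm}

\begin{proof}
Write $x\cdot y$ for $x^Ty$, and now put $k(w)=\deg_Gw+1$. We prove conditions
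(i)--(iii) from the proof of Theorem \ref{degree}, together with two more:
\begin{enumerate}
\item[(iv)] $e_{k(w)}\cdot x_w\ne0$ for each $w$;
\item[(v)] $x_u\cdot x_w\ne0$ for distinct nonadjacent $u,w$.
\end{enumerate}
If $G$ has no edges, take every $x_w=e_1$. Otherwise define $v$, $K$ and $y$
as before, put $x_v=h_K$, and solve \eqref{system} over $F(\eps)$ in the same
way. Conditions (i)--(iii) hold for all but finitely many $\eps\in F$. Since
$F$ is infinite, it remains to show that the expressions in (iv) and (v) are
nonzero rational functions.

We have $e_K\cdot x_v=1$. Condition (v) for pairs not containing $v$ holds at
$\eps=0$. Let $w\ne v$ and $k=k(w)$. If $vw\notin E$, then $e_k\cdot x_w$ and
$h_k\cdot x_w$ both take the value $e_k\cdot y_w\ne0$ at $\eps=0$. This gives
(iv) for $w$, and also
\[
x_v\cdot x_w=\eps^{K-k}\,h_k\cdot x_w\ne0 .
\]
If $vw\in E$, then $k\ge2$ and $h_k=e_k+\eps h_{k-1}$, so \eqref{system} gives
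$e_k\cdot x_w=-\eps\,h_{k-1}\cdot x_w$. The last inner product takes the value
$e_{k-1}\cdot y_w\ne0$ at $\eps=0$. This gives (iv) and completes the
induction.

Finally, apply the first statement to the complement $\overline G$. The matrix
$[x_u^Tx_w]$ is symmetric, its nonzero off-diagonal entries occur exactly at
the edges of $G$, and its rank is at most
$\Delta(\overline G)+1=|V|-\delta(G)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} N. Alon and A. Kupavskii. Two notions of unit distance graphs.
\emph{J. Combin. Theory Ser. A} 125 (2014), 1--17. arXiv:1306.3916.

\bibitem{ZF} F. Barioli, W. Barrett, S. M. Fallat, H. T. Hall, L. Hogben,
B. Shader, P. van den Driessche and H. van der Holst. Zero forcing parameters
and minimum rank problems. \emph{Linear Algebra Appl.} 433 (2010), 401--411.
arXiv:1003.2028.

\bibitem{BFHRS} A. Berman, S. Friedland, L. Hogben, U. G. Rothblum and
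B. Shader. An upper bound for the minimum rank of a graph. \emph{Linear
Algebra Appl.} 429 (2008), 1629--1638.

\bibitem{EHT} P. Erd\H{o}s, F. Harary and W. T. Tutte. On the dimension of a
graph. \emph{Mathematika} 12 (1965), 118--122.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits. On the chromatic number of
geometric graphs. \emph{Ars Combin.} 9 (1980), 229--246.

\bibitem{FKS} N. Frankl, A. Kupavskii and K. J. Swanepoel. Embedding graphs in
Euclidean space. \emph{J. Combin. Theory Ser. A} 171 (2020), 105146.
arXiv:1802.03092.

\bibitem{Hall} H. T. Hall. The Delta Theorem: A dimension bound for faithful
orthogonal graph representations. arXiv:2601.01211, 2026.

\bibitem{House} R. F. House. A 4-dimensional graph has at least 9 edges.
\emph{Discrete Math.} 313 (2013), 1783--1789.

\bibitem{LSS} L. Lov\'asz, M. Saks and A. Schrijver. Orthogonal
representations and connectivity of graphs. \emph{Linear Algebra Appl.}
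114/115 (1989), 439--454. Correction, 313 (2000), 101--105.

\bibitem{MR} H. Maehara and V. R\"odl. On the dimension to represent a graph
by a unit distance graph. \emph{Graphs Combin.} 6 (1990), 365--367.

\end{thebibliography}

\end{document}
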